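\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rank}}
\newcommand\coker{\operatorname{coker}}
\newcommand\sExt{\mathcal Ext}
\newcommand\sHom{\mathcal Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Noether--Lefschetz loci without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

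\begin{abstract}
Feyzbakhsh and Thomas used wall-crossing to bound the square of a line bundle
with primitive first Chern class on a very positive surface in a threefold,
assuming cases of the Bayer--Macr\`i--Toda conjecture.

We give a short proof which takes nothing from the theory of weak stability
beyond its definition. It also shows that the sharper of their two bounds has
one family of exceptions, which we identify.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective threefold $X$ with an ample line bundle
$\cO(1)$, and write $H=c_1(\cO(1))$ and $h=H^3$. Feyzbakhsh and Thomas
\cite{FT} studied line bundles on surfaces in $|\cO(n)|$ under two hypotheses,
(BG1) and (BG2). These are special cases of a conjecture of Bayer, Macr\`i and
Toda \cite{BMT}. We recall them in Section \ref{sec:BG}, along with a variant
(BG2$^+$) which allows half-integral values of $\ch_2.H$.

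Call a line bundle $M$ on $X$ a \emph{$(-m)$-bundle} if $M.H^2=0$ and
$M^2.H=-m$.

\begin{Thm}\label{main}
Let $D\in|\cO(n)|$ be irreducible,\footnote{No condition is imposed on the
singularities of $D$. As in \cite{FT}, reducible $D$ are allowed too if $L$ is
slope semistable.} and let $L$ be a line bundle on $D$ such that $L.H=0$ and
$c_1(L)\ne0$ in $H^2(D,\Q)$.
\begin{itemize}
\item[\textup{(A)}] Assume \textup{(BG1)} and $n\ge4$. Then $L^2\le-2n/3$.
\item[\textup{(B)}] Assume \textup{(BG2)} and $n\ge7$, and that $X$ has no
$(-1)$- or $(-3)$-bundle. Then $L^2\le-2n+4$.
\item[\textup{(B$^+$)}] Assume \textup{(BG2$^+$)} and $n\ge7$. Then
$L^2\le-2n+4$ unless $L$ is the restriction of a $(-1)$-bundle, in which case
$L^2=-n$.
\end{itemize}
\end{Thm}

Part (A) is exactly \cite[Theorem 1.1(A)]{FT}. Part (B) is stated in \cite{FT}
for $n\ge10$ and with no condition on the line bundles of $X$. \emph{In that
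generality it is false}, as we show in Section \ref{sec:example}. The extra
condition is implicit in the original proof and is automatic on $\PP^3$, on
quintics and on abelian threefolds; see below. Part (B$^+$) is the corrected
statement for arbitrary $X$.

A sum of $k$ disjoint vanishing cycles is orthogonal to $H$ and has square
$-2k$. The Lefschetz $(1,1)$ theorem therefore gives the application in
\cite{FT}.

\begin{Cor}
On a smooth $D\in|\cO(n)|$, a sum of $k\ge1$ disjoint vanishing cycles is not
of type $(1,1)$ if the hypotheses of \textup{(A)} hold and $k<n/3$, or if those
of \textup{(B)} hold and $k\le n-3$.
\end{Cor}

\subsection*{Method}
Write $\iota\colon D\hookrightarrow X$. If $L^2$ is too large, the conjecture
makes $\iota_*L$ unstable for one explicit weak stability condition. We stay at
that point and take \emph{any} destabilising map $E\to\iota_*L$. The classical
Bogomolov inequality, applied to $E$ and to the kernel, forces $E$ to be
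torsion-free of rank one and degree zero. So $L$ differs from a line bundle $M$
on $X$ by the zeros $C'$ and poles $C$ of a rational section. For smooth $D$
this reads
\[
L\ \cong\ M|_D(C'-C).
\]
In case (A) both curves are empty and we are done. In the other cases they have
degree at most $2$, and adjunction bounds $L^2$ in terms of $\ch_3$ of their
twisted ideal sheaves. The classical Bogomolov inequality also shows that the
conjecture applies to these.

Several ingredients of \cite{FT} are thus not needed: the large volume limit,
the wall and chamber structure, filtrations by semistable complexes, the
discriminant inequality for complexes, and the behaviour of weak stability
under derived duals.

\subsection*{Line bundles restricted from $X$}
A $(-1)$-bundle restricts to an $L$ with $L.H=0$ and $L^2=-n$. For $n\ge5$ this
violates the bound $-2n+4$. The case is missed in \cite{FT} because the last
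step in the proof of \cite[Proposition 6.1]{FT} takes $\ch_2(F).H$ to be an
integer, for a rank one sheaf $F$ of degree zero. It is a half-integer when
$F^{**}$ is a $(-m)$-bundle with $m$ odd.

Often there are no such bundles. By Riemann--Roch,
\[
\chi(M(1))-\chi(M)-\chi(\cO(1))+\chi(\cO)\ =\ \tfrac12\,M.H.(M+H-K_X),
\]
so a $(-m)$-bundle has $m\equiv K_X.M.H\pmod 2$. Hence $m$ is even whenever
$K_X$ is numerically a rational multiple of $H$, for instance when $X$ has
Picard rank one or $K_X\equiv0$. For all these threefolds (B) is the statement
of \cite{FT}, with $n\ge10$ relaxed to $n\ge7$.

On any $X$, (BG2) can replace (BG2$^+$) in (B$^+$) once $n$ is large (Remark
\ref{large}). We do not know if it can for small $n$ when $X$ has a $(-1)$- or
$(-3)$-bundle.

\subsection*{Earlier work}
The plan of destabilising $\iota_*L$ by a rank one sheaf, and then bounding
$\ch_3$ of that sheaf and of a dual one, comes from \cite{FT}, which builds on
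work of Toda \cite{To}. So do the stability parameters. Proposition
\ref{rankone} and Lemma \ref{ch3} correspond to
\cite[Propositions 6.1 and 8.3]{FT}, but are proved differently, and no result
of \cite{FT} is assumed. For smooth surfaces in $\PP^3$, Voisin
\cite[Appendix A]{FT} obtained $L^2\le-2n+5$ by a classical argument.

Testing a subobject by applying Bogomolov's inequality to its ordinary
Harder--Narasimhan factors is a technique of Arcara and Bertram
\cite[Section 3]{AB}. Bounds on the rank of a destabilising object along a
large wall appear in \cite{CH}, and Sun \cite{Su} used walls to prove effective
stability results of the type of Lemma \ref{ch3} in every rank. Our treatment
of zeros and poles on a singular surface follows Hartshorne's generalised
divisors \cite{Ha}.

\section{Weak stability conditions}

We use the conventions of \cite{FT} for the weak stability conditions of
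\cite{BMT}. The degree of a sheaf or complex is $\deg E=\ch_1(E).H^2\in\Z$. A
sheaf has slope $\mu(E)=\deg E/(h\rk E)$, which is $+\infty$ in rank zero. Its
largest and smallest Harder--Narasimhan slopes are $\mu^+(E)$ and $\mu^-(E)$.
For $b\in\R$ put
\[
\ch^{b}(E)=e^{-bH}\ch(E),\qquad \deg^bE=\ch_1^b(E).H^2=\deg E-bh\rk E.
\]
The abelian category $\cA(b)\subset D^b(X)$ consists of the complexes $E$ with
cohomology in degrees $-1,0$ and $\mu^+(\cH^{-1}(E))\le b<\mu^-(\cH^0(E))$.
Slope conditions on the zero sheaf are vacuous.

Given $w>b^2/2$, define a number $a>0$ and an additive function $\phi$ by
\[
a^2=2w-b^2,\qquad \phi(E)=\ch_2^b(E).H-\tfrac12a^2h\rk E.
\]
An object $E\in\cA(b)$ has $\deg^bE\ge0$, and its slope is
\[
\nu_{b,w}(E)\ =\ \frac{\ch_2(E).H-wh\rk E}{\deg^bE}
\ =\ b+\frac{\phi(E)}{\deg^bE}\,,
\]
or $+\infty$ if $\deg^bE=0$. It is \emph{$\nu_{b,w}$-semistable} if no quotient
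of it in $\cA(b)$ has smaller slope. For sheaves this unwinds as follows.

\begin{Lem}\label{unwind}
Let $G\in\cA(b)$ be a sheaf with $\deg^bG>0$ and $\phi(G)=0$. If $G$ is not
$\nu_{b,w}$-semistable, there is a map of sheaves $f\colon E\to G$, with kernel
$K$, such that
\[
\mu^+(K)\le b<\mu^-(E)\qquad\text{and}\qquad\phi(E)>0.
\]
In particular $K$ is torsion-free.
\end{Lem}

\begin{proof}
There is an exact sequence $0\to E\to G\to Q\to0$ in $\cA(b)$ with
$\nu_{b,w}(Q)<b$. Then $\phi(E)=-\phi(Q)>0$. The long exact cohomology sequence
shows that $E$ is a sheaf and that $K=\cH^{-1}(Q)$.
\end{proof}

We control $E$ and $K$ by Bogomolov's inequality \cite[Theorem 7.3.1]{HL}: a
$\mu$-semistable torsion-free sheaf satisfies $2\ch_0\ch_2.H\le\ch_1^2.H$. This
inequality is unchanged on replacing $\ch$ by $\ch^b$.

\begin{Lem}\label{bog}
Let $E$ be a torsion-free sheaf of rank $r$ with $\phi(E)>0$. List its
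Harder--Narasimhan slopes as $\mu_1,\dots,\mu_r$, each repeated according to
the rank of its factor. Then
\begin{equation}\label{squares}
\sum_{i=1}^r(\mu_i-b)^2\ >\ ra^2.
\end{equation}
If moreover all $\mu_i\ge b$, or all $\mu_i\le b$, then
$|\deg^bE|>ha\sqrt r$.
\end{Lem}

\begin{proof}
For a factor $G$ of rank $s$, Bogomolov's inequality and the Hodge index
theorem give
\[
\ch_2^b(G).H\ \le\ \frac{\ch_1^b(G)^2.H}{2s}\ \le\ \frac{(\deg^bG)^2}{2sh}
\ =\ \frac{sh}2\big(\mu(G)-b\big)^2.
\]
Summing over the factors proves \eqref{squares}. If the $\mu_i-b$ have a common
sign, the left side of \eqref{squares} is at most
$\big(\sum(\mu_i-b)\big)^2=(\deg^bE/h)^2$.
\end{proof}

\section{Bogomolov--Gieseker inequality}\label{sec:BG}

In our notation \cite[Conjecture 1.3.1]{BMT} takes the following form.

\begin{Con}\label{conj}
If $E\in\cA(b)$ is $\nu_{b,w}$-semistable and $\phi(E)=0$, then
\begin{equation}\label{BG}
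\ch_3^b(E)\ \le\ \tfrac16a^2\deg^bE.
\end{equation}
\end{Con}

It holds on many threefolds, listed in \cite[Section 3]{FT}, but not on all
\cite{Sc}. A version with an error term depending on $(X,H)$ has recently been
proved in general \cite{LLPZ}; we do not use it. The hypotheses of Theorem
\ref{main} are these, the first two being those of \cite{FT}.

\begin{description}
\item[(BG1)] Conjecture \ref{conj} is true for sheaves with Chern character
$\ch(\iota_*L)$ when $b=-\frac n2$ and $w>\frac{n^2}4-\frac1h$.
\smallskip
\item[(BG2)] The same is true in the larger range $w>\frac{n^2}4-\frac3h$.
Moreover, for $e\in\{1,2\}$, the conjecture is true for rank one torsion-free
sheaves $F$ with $\deg F=0$ and $\ch_2(F).H=-e$ at the point
\begin{equation}\label{point}
b_e=-e-\frac1{2h}\,,\qquad w_e=b_e^2-\frac eh\,.
\end{equation}
\item[(BG2$^+$)] As (BG2), but with $e\in\{1,\frac32,2,\frac52\}$.
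\end{description}

\section{The destabilising sheaf}\label{sec:destab}

From now on $D\in|\cO(n)|$ is arbitrary, $L.H=0$, and $\iota_*L$ is slope
semistable. The last condition means that
\begin{equation}\label{ss}
\ch_2(G).H+\tfrac n2\deg G\ \le\ 0
\quad\text{for all subsheaves }G\subset\iota_*L,
\end{equation}
and it is automatic for irreducible $D$.\footnote{Even for $D=kD_0$ with $D_0$
integral: the pure two-dimensional quotients of $\iota_*L$ are the sheaves
$L|_{jD_0}$ with $1\le j\le k$, and these have
$\ch_2.H/\deg=-jn/2k\ge-n/2$.} Being a divisor in $X$, the surface $D$ is
Cohen--Macaulay, so $\iota_*L$ is pure. There are two cases to analyse:
\begin{itemize}
\item[(i)] (BG1) holds, $n\ge4$ and $L^2>-2n/3$;
\item[(ii)] (BG2) holds, $n\ge7$ and $L^2>-2n+4$.
\end{itemize}
Choose a rational number $t>0$ with $L^2>-2nt/3$, such that $t<1$ in case (i)
and $t<3$ in case (ii).

\begin{Prop}\label{rankone}
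There are a $(-m)$-bundle $M$, a subscheme $Z\subset X$ of dimension $\le1$
with $\frac m2+Z.H<t$, and a map $f\colon M\otimes\cI_Z\to\iota_*L$ whose
cokernel has dimension $\le1$.
\end{Prop}

\begin{proof}
We work at $b=-\frac n2$ and $w=\frac{n^2}4-\frac th$, so that
$a^2=\frac{n^2}4-\frac{2t}h$. In both cases $n^2\ge16t$ and $n\ge2t+1$. These
give, respectively,
\begin{equation}\label{a}
a\sqrt2\ \ge\ \frac n2\qquad\text{and}\qquad a\ \ge\ \frac n2-\frac1h\,.
\end{equation}
Riemann--Roch for the embedding $\iota$ gives
\begin{equation}\label{chL}
\ch^{-n/2}(\iota_*L)\ =\
\Big(0,\ nH,\ \iota_*c_1(L),\ \frac{L^2}2+\frac{n^3h}{24}\Big).
\end{equation}
Thus $\phi(\iota_*L)=0$, and \eqref{BG} for $\iota_*L$ would say
$L^2\le-2nt/3$. So $\iota_*L$ is not $\nu_{b,w}$-semistable. Take
$f\colon E\to\iota_*L$ and $K$ from Lemma \ref{unwind}.

The torsion subsheaf $T\subset E$ meets $K$ trivially, so it embeds in
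$\iota_*L$. By \eqref{ss} we have $\phi(T)\le0$ and $\phi(f(E))\le0$. Therefore
$E/T$ and $K$ both have $\phi>0$. They are torsion-free of the same rank
$r\ge1$, so Lemma \ref{bog} gives
\[
p:=\deg^b(E/T)\ >\ ha\sqrt r,\qquad q:=-\deg^bK\ >\ ha\sqrt r.
\]
On the other hand, additivity of $\deg^b$ gives
\begin{equation}\label{sum}
p+q\ =\ nh-\deg T-\deg(\coker f)\ \le\ nh.
\end{equation}
The first inequality of \eqref{a} now forces $r=1$. Then $p$ and $q$ lie in
$\frac{nh}2+\Z$, and by the second inequality they exceed $\frac{nh}2-1$. So
\eqref{sum} implies $p=q=\frac{nh}2$ and $\deg T=\deg(\coker f)=0$.

Hence $\coker f$ has dimension $\le1$, and $T=0$ because $\iota_*L$ is pure.
Thus $E$ is torsion-free of rank one and degree zero. Write it as
$M\otimes\cI_Z$ with $M=E^{**}$, and put $m=-M^2.H$. Then
$0<\phi(E)=\ch_2(E).H+t=t-\frac m2-Z.H$.
\end{proof}

By the Hodge index theorem $m\ge0$, with equality only if $c_1(M)=0$ in
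$H^2(X,\Q)$.

Put $N=L\otimes M^{-1}|_D$. The map $f$ trivialises $N$ outside a subset of
dimension $\le1$. Since $D$ has no embedded points, this makes $N$ an
invertible subsheaf of the sheaf $\cK$ of total quotient rings of $\cO_D$.
Define the subschemes $C,C'\subset D$ of \emph{poles} and \emph{zeros}, of
dimension $\le1$, by the ideals
\[
I_C=\cO_D\cap N,\qquad I_{C'}=\cO_D\cap N^{-1}.
\]
We write $\cI_C,\cI_{C'}$ for their ideals in $\cO_X$, and take all Chern
characters on $X$.

\begin{Lem}\label{curves}
The sheaves $\cO_C$ and $\cO_{C'}$ have no nonzero subsheaf of finite length.
The curves have the same degree $d=C.H=C'.H\le Z.H$, and
\begin{equation}\label{diff}
\tfrac12(L^2+nm)\ =\ \ch_3(L|_{C'})-\ch_3(M|_C).
\end{equation}
If $d=0$ then $L\cong M|_D$.
\end{Lem}

\begin{proof}
Sections of a line bundle on a Cohen--Macaulay surface extend across points. So
a local function which lies in $N^{\pm1}$ away from a point lies in $N^{\pm1}$.
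This is the first claim. The map $f$ shows that $\cI_Z\cdot\cO_D\subset N$, so
$C\subset Z$.

Since $N\cdot I_{C'}=I_C$, we have $N/I_C=N|_{C'}$ as well as
$\cO_D/I_C=\cO_C$. Tensoring with $M$ gives
\[
\ch(\iota_*L)-\ch(M|_D)\ =\ \ch(L|_{C'})-\ch(M|_C).
\]
Apply \eqref{chL} to $L$ and to $M|_D$, whose square is $-nm$. The left side
then has $\ch_2.H=0$ and $\ch_3=\frac12(L^2+nm)$. This proves $C.H=C'.H$ and
\eqref{diff}. If $d=0$ then both curves are empty by the first claim, so
$N=I_C=\cO_D$.
\end{proof}

This is enough for case (i). For case (ii) we need one more estimate, whose
proof is deferred to Section \ref{sec:ii}. Set
\[
e\ :=\ \tfrac m2+d\ <\ t.
\]

\begin{Prop}\label{bound}
Suppose $d\ge1$, and that Conjecture \ref{conj} holds for $M\otimes\cI_C$ and
$M^{-1}\otimes\cI_{C'}$ at the point $(b_e,w_e)$ of \eqref{point}. Then
$L^2\le-2ne+\frac43e(2e+1)$.
\end{Prop}

\section{Proof of main Theorem}

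Suppose that the inequality in question fails, so that we are in case (i) for
(A), and in case (ii) for (B) and (B$^+$).

Assume first that $d=0$, which is automatic in case (i) since there $e<1$. Then
$L\cong M|_D$ by Lemma \ref{curves}, so $L^2=-nm$. Here $m\ge1$ because
$c_1(L)\ne0$. This contradicts (i), and so proves (A). In case (ii) it forces
$m=1$, which is excluded in (B) and is the stated exception in (B$^+$).

Now assume that $d\ge1$, so we are in case (ii). From $e<3$ we get
$e\in\{1,\frac32,2,\frac52\}$ and $m\le3$. In (B) the number $m$ is therefore
even, so $e\in\{1,2\}$. The sheaves $M\otimes\cI_C$ and
$M^{-1}\otimes\cI_{C'}$ have degree zero and $\ch_2.H=-e$, so Proposition
\ref{bound} applies in both (B) and (B$^+$). For the four values of $e$ it
bounds $L^2$ above by
\[
-2n+4,\qquad-3n+8,\qquad-4n+\tfrac{40}3,\qquad-5n+20.
\]
For $n\ge7$ each of these is at most $-2n+4$, contradicting (ii).\qed

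\section{Rank one sheaves in case (ii)}\label{sec:ii}

Proposition \ref{bound} follows from a bound on $\ch_3$ and an adjunction
inequality.

\begin{Lem}\label{ch3}
Let $F$ be a torsion-free sheaf of rank one with $\deg F=0$ and
$\ch_2(F).H=-e\le-1$. Then $F$ is $\nu_{b_e,w_e}$-semistable with $\phi(F)=0$.
If Conjecture \ref{conj} holds for $F$ at this point, then
$\ch_3(F)\le\frac13e(2e+1)$.
\end{Lem}

\begin{proof}
At $(b,w)=(b_e,w_e)$ we have $a^2=b^2-\frac{2e}h=\big(e-\frac1{2h}\big)^2$.
Hence
\[
\phi(F)=0,\qquad b+a=-\tfrac1h\,,\qquad bh<-1.
\]
Suppose $F$ is not semistable, and take $f\colon E\to F$ and $K$ from Lemma
\ref{unwind}. The sheaf $E$ is torsion-free, because $K$ and $F$ are. All its
slopes exceed $b$, so \eqref{squares} gives $\mu^+(E)>b+a=-\frac1h$.

Let $E_1\subset E$ be the first Harder--Narasimhan factor, of rank $r$. We have
just shown that $\deg E_1>-r$. The sheaf $K\cap E_1$ has rank $k\ge r-1$, and
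$f(E_1)\subset F$ has degree $\le0$. Thus
\[
-k\ \le\ 1-r\ \le\ \deg E_1\ \le\ \deg(K\cap E_1)\ \le\ bhk.
\]
As $bh<-1$, this forces $k=0$, $r=1$ and $\deg E_1=0$.

It follows that $f(E)$, which lies between $f(E_1)$ and $F$, has rank one and
degree zero. So $K$ has the same rank and degree as $E/E_1$. Since
$\mu^+(K)\le b<\mu^-(E)$, this is possible only if $K=0$. But then $F/E$ is a
sheaf of dimension $\le1$, and $\phi(E)=-\ch_2(F/E).H\le0$. This contradiction
proves semistability.

Inequality \eqref{BG} for $F$ reads
\[
\ch_3(F)+be-\tfrac16b^3h\ \le\ \tfrac16\big(b^2-\tfrac{2e}h\big)(-bh).
\]
That is, $\ch_3(F)\le-\frac23be=\frac23e\big(e+\frac1{2h}\big)$, and $h\ge1$.
\end{proof}

\begin{Lem}\label{adj}
In the notation of Section \ref{sec:destab},
$\ \ch_3(L|_{C'})\le-\ch_3(M^{-1}|_{C'})-nd$.
\end{Lem}

\begin{proof}
The sheaf $J=\sHom_D(I_{C'},\cO_D)=\{g\in\cK:gI_{C'}\subset\cO_D\}$ contains
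both $\cO_D$ and $N$. Therefore
\[
N|_{C'}=N/(N\cap\cO_D)\ \hookrightarrow\ J/\cO_D
\ \cong\ \sExt^1_D(\cO_{C'},\cO_D)\ \cong\ \sExt^2_X(\cO_{C'},\cO(-n)),
\]
where the last isomorphism is duality for $\iota$. Tensoring with $M$ embeds
$L|_{C'}$ in $W=\sExt^2_X(M^{-1}|_{C'},\cO(-n))$.

By Lemma \ref{curves} the curve $C'$ is Cohen--Macaulay, so the other $\sExt$
sheaves vanish and $W\cong R\sHom_X(M^{-1}|_{C'},\cO(-n))[2]$. Hence
\[
\ch_2(W)=[C'],\qquad\ch_3(W)=-\ch_3(M^{-1}|_{C'})-nd.
\]
The first equality shows that $W/(L|_{C'})$ has finite length, so
$\ch_3(L|_{C'})\le\ch_3(W)$.
\end{proof}

\subsection*{Proof of Proposition \ref{bound}}
Combine \eqref{diff} with Lemma \ref{adj}. Since $\ch_3(M)+\ch_3(M^{-1})=0$,
the result is
\begin{equation}\label{final}
\tfrac12L^2+ne\ \le\ \ch_3(M\otimes\cI_C)+\ch_3(M^{-1}\otimes\cI_{C'}).
\end{equation}
By Lemma \ref{ch3}, each term on the right is at most $\frac13e(2e+1)$.\qed

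\begin{Rem}\label{large}
For $n$ large in terms of $(X,H)$, part (B$^+$) needs only (BG2). The extra
hypothesis was used only when $m\in\{1,3\}$ and $d\in\{1,2\}$. The right side
of \eqref{final} equals $\ch_3(\cI_C)+\ch_3(\cI_{C'})+M.(C'-C)$, and (BG2)
covers $\cI_C$ and $\cI_{C'}$. So Lemma \ref{ch3} gives
\[
L^2\ \le\ -2n+4-nm+2M.(C'-C).
\]
There are finitely many numerical classes of $(-m)$-bundles with $m\le3$, and
of curves of degree $\le2$. Thus $M.(C'-C)$ is bounded independently of $n$,
and $L^2\le-2n+4$ for large $n$.
\end{Rem}

\section{An exceptional example}\label{sec:example}

This section plays no part in the proof of Theorem \ref{main}. It shows that
the exception in (B$^+$) really occurs.

\begin{Prop}
Let $B$ be an elliptic curve and $X=\mathrm{Sym}^2B\times\PP^1$. There is a
polarisation of $X$ for which Conjecture \ref{conj} holds in full and $X$ has a
$(-1)$-bundle.
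\end{Prop}

\begin{proof}
On $S=\mathrm{Sym}^2B$, let $\tau$ be a fibre of the sum map $S\to B$ and let
$\sigma$ be the section $\{\{0,x\}:x\in B\}$. The pullback of $\sigma$ to
$B\times B$ is $\{0\}\times B+B\times\{0\}$, so $\sigma$ is ample and
$\sigma^2=1$. Also $\sigma.\tau=1$ and $\tau^2=0$. Let $\eta$ be the point
class of $\PP^1$, and take $H=\sigma+\eta$ and $M=\cO_X(\sigma-\tau)$. Then
\[
M.H^2=2(\sigma-\tau).\sigma=0,\qquad M^2.H=(\sigma-\tau)^2=-1.
\]

The map $B\times(B/{\pm1})\to S$ sending $(x,\pm y)$ to $\{x+y,x-y\}$ is the
base change of the doubling map of $B$ along $S\to B$. So it gives a finite
\'etale cover $\pi\colon B\times\PP^1\times\PP^1\to X$. Koseki
\cite[Theorem 1.1]{Ko} proved Conjecture \ref{conj} on
$B\times\PP^1\times\PP^1$ for every polarisation and all $(b,w)$. By
\cite[Proposition 6.1]{BMS}, the pullback under a finite \'etale cover of a
$\nu_{b,w}$-semistable object of $\cA(b)$ is again one, for the polarisation
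$\pi^*H$. Pulling back multiplies $\phi$ and both sides of \eqref{BG} by
$\deg\pi$. Hence the conjecture holds on $X$.
\end{proof}

In particular (BG2) holds on this $X$. For any large $n$, choose a smooth
connected $D\in|\cO(n)|$ and put $L=M|_D$. Then $L.H=0$ and $L^2=-n$, so
$c_1(L)\ne0$ and $L^2>-2n+4$. This is a counterexample to
\cite[Theorem 1.1(B)]{FT} as stated there.

\end{document}
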